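\documentclass[reqno,oneside,11pt]{amsart}
\usepackage{amssymb,array,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb C}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\A}{\mathcal A}\newcommand{\D}{\mathcal D}
\newcommand{\Y}{\mathcal Y}\newcommand{\Po}{\mathcal P}
\newcommand{\Ha}{\mathcal H}\newcommand{\Mo}{\mathcal M}
\newcommand{\SA}{\mathfrak{SA}}\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}\newcommand{\fR}{\mathfrak R}
\newcommand{\E}{\mathsf E}\newcommand{\Sp}{\mathbb S}
\newcommand{\uD}{\underline D}\newcommand{\ux}{\underline x}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
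\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\im}{im}

\begin{document}

\title[Representations of the Dunkl--Dirac symmetry algebra]{Finite-dimensional representations of the Dunkl--Dirac symmetry algebra for arbitrary reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The symmetries of the Dunkl--Dirac operator form an algebra that depends on a reflection group $W$ and a parameter function $\kappa$. In dimension three, we classify its finite-dimensional irreducible representations for every $W$ and every complex $\kappa$, and give a necessary and sufficient condition for unitarity. The representations are indexed by roots of the affine Dynkin diagram that the McKay correspondence attaches to $W$. In every higher dimension, for every $W$ and for $\kappa$ outside an explicit union of hyperplanes, we prove that the irreducible representations are exactly the spaces of monogenics in the standard modules.
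\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to remove the restrictions on the reflection group in the representation theory of the Dunkl--Dirac symmetry algebra $\SA$, also called the Dunkl total angular momentum algebra. This algebra is attached to a finite reflection group $W\subset\mathcal O(d)$ and a $W$-invariant function $\kappa$ on its roots. It consists of the elements that supercommute with the realisation of $\mathfrak{osp}(1|2)$ generated by the Dunkl--Dirac operator and the vector variable \cite{DOV1,Os}.

Its finite-dimensional representations have so far been studied one family of groups at a time. For $d=3$, the group $\ZZ_2^3$ leads to the Bannai--Ito algebra \cite{DGV,Hu}, and $S_3$ is treated in \cite{DOV2}. The closest work to ours is that of De Bie, Langlois-R\'emillard, Oste and Van der Jeugt \cite{DLOV}. They use ladder operators to study $W=\ZZ_2\times D_{2m}$ for positive $\kappa$, obtain sufficient conditions for unitarity, and leave the irreducible root systems of rank three open. For $d=4$, De Martino, Langlois-R\'emillard and Oste \cite{DLO} give a coarse classification for products of two dihedral groups, which they refine for small $\kappa$. For general $W$, Ciubotaru and De Martino \cite{CD} show that Dunkl harmonics give irreducible representations of the related angular momentum algebra of \cite{FH}, when $\kappa$ is generic and the standard module is unitary. We know of no earlier classification for an irreducible root system of rank three or more.

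We prove the following.
\begin{enumerate}
\item For $d=3$, any $W$ (in particular $A_3$, $B_3$ and $H_3$) and any complex $\kappa$, we list all finite-dimensional irreducible representations (Theorems~\ref{thm:class} and~\ref{thm:list}). For dihedral groups this also completes and corrects the tables of \cite{DLOV}; see Remark~\ref{rem:compare}.
\item For $d=3$ and real $\kappa$, we give finitely many inequalities that are necessary and sufficient for such a representation to be unitary (Theorem~\ref{thm:unitary}).
\item For $d\geq4$, any $W$ and $\kappa$ outside an explicit locally finite union of hyperplanes, the finite-dimensional irreducible representations are exactly the spaces of monogenics in standard modules (Theorem~\ref{thm:high}).
\end{enumerate}

Ladder operators are not used. In dimension three, we relate $\SA$ to a deformed preprojective algebra. The simple modules of those algebras are known from Crawley-Boevey and Holland \cite{CBH,CB}, and unitarity becomes a question of stability in the sense of King \cite{Ki}. In higher dimensions, we attach to a representation a vector bundle on a quadric and extend it off the quadric, in the manner of Grothendieck's Lefschetz theorems \cite{SGA}.

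Section~\ref{sec:dirac} fixes the notation. Section~\ref{sec:alg} gives a presentation of $\SA$ for $d=3$ (Proposition~\ref{prop:pres}). Section~\ref{sec:rep} states and then proves the three-dimensional results, and Section~\ref{sec:mono} treats $d\geq4$.

\section{The Dunkl--Dirac equation}\label{sec:dirac}

This section collects standard material, for which we refer to \cite{EG,DOV1,Os}. We follow the conventions of \cite{DLOV}, and we cite its arXiv version.

\subsection{The Dunkl--Laplace operator}
Let $d\geq3$ and let $W\subset\mathcal O(d)$ be a finite reflection group of any rank. Its roots $r\in R$ are taken of length one, its reflections are $\sigma_r$, and $\kappa:R\to\CC$ is $W$-invariant. The rational Cherednik algebra $\A$ is generated by $W$, commuting variables $x_i$ and commuting Dunkl operators $\D_i$, with
\[
[\D_i,x_j]=\delta_{ij}+2\sum_{r\in R_+}\kappa(r)r_ir_j\sigma_r .
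\]
For the filtration by degree in the $x_i$ and $\D_i$, its associated graded algebra is $\CC[x,y]\rtimes W$. Put $L_{ij}=x_i\D_j-x_j\D_i$ and
\[
Z=\sum_{r\in R_+}\kappa(r)\sigma_r,\qquad q=\sum_i x_i^2,\qquad \Delta=\sum_i\D_i^2,\qquad h=\sum_i x_i\D_i+\frac d2+Z .
\]
The elements $q,h,\Delta$ span a copy of $\mathfrak{sl}_2$, and
\begin{equation}\label{eq:sl2}
[h,x_i]=x_i,\quad [h,\D_i]=-\D_i,\quad [\Delta,x_i]=2\D_i,\quad [\D_i,q]=2x_i,\quad[\Delta,q]=4h .
\end{equation}
The central element $Z$ of $\CC W$ acts on an irreducible representation $\tau$ by a scalar $z(\tau)$, and $z(\tau\otimes\det)=-z(\tau)$. The \emph{standard module} $\Po(\tau)=\CC[x]\otimes\tau$ is induced from $\tau$ with the $\D_i$ acting by zero. On its part of degree $n$, the element $h$ acts by $n+d/2+z(\tau)$.

\subsection{The Dunkl--Dirac operator and its symmetries}
Let $Cl(d)$ be the Clifford algebra with $\{e_i,e_j\}=2\delta_{ij}$, and write $\underline v=\sum v_ie_i$. The odd elements $\uD=\sum e_i\D_i$ and $\ux=\sum e_ix_i$ of $Cl(d)\otimes\A$ satisfy $\uD^2=\Delta$, $\ux^2=q$ and $\{\uD,\ux\}=2h$. The Scasimir element
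\begin{equation}\label{eq:scas}
\Gamma=h-\tfrac12-\ux\,\uD=\frac{d-1}2+Z-\sum_{i<j}e_ie_jL_{ij}
\end{equation}
anticommutes with both. Squaring the first expression gives the Casimir element of $\mathfrak{sl}_2$:
\begin{equation}\label{eq:cas}
(\Gamma-\tfrac12)^2=(h-1)^2-q\Delta=(h+1)^2-\Delta q\in\A .
\end{equation}

The \emph{symmetry algebra} $\SA$ is the supercentraliser of $\uD$ and $\ux$ in $Cl(d)\otimes\A$. It contains
\[
\widetilde\sigma_r=\underline r\,\sigma_r,\qquad O_i=\sum_{r\in R_+}\kappa(r)r_i\widetilde\sigma_r,\qquad O_{ij}=L_{ij}+\tfrac12e_ie_j+O_ie_j-O_je_i .
\]
For $d=3$, it is generated by these elements and the central element $O_{123}=\Gamma e_1e_2e_3$ \cite{Os}, so it is the algebra of \cite[Definition~3.2]{DLOV}.

\section{The symmetry algebra in three dimensions}\label{sec:alg}

Here and in Section~\ref{sec:rep}, $d=3$. We choose generators in which all the relations of $\SA$ take the form of one quadratic matrix equation.

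\subsection{A new set of generators}
Send $e_1,e_2,e_3$ to the Pauli matrices acting on $S=\CC^2$, so that $e_1e_2e_3\mapsto i$. The resulting map $Cl(3)\otimes\A\to M_2(\A)$ is injective on the even part and on the odd part. It is also injective on $\SA$. Indeed, a common image of an even and an odd symmetry both commutes and anticommutes with $\ux$, so it is killed by $q$ and vanishes. We therefore regard $\SA$ as a subalgebra of $M_2(\A)$. Then $O_{123}=i\Gamma$.

Consider the group
\[
G=\{gw\mid w\in W,\ g\in SU(2),\ g\,\underline v\,g^{-1}=\det(w)\,\underline{wv}\ \text{ for all }v\}.
\]
It is a double cover of $W$, generated by $-1$ and the elements $\gamma_r=i\widetilde\sigma_r$, and it acts on $S$ through $g$. A representation of $G$ is \emph{even} or \emph{odd} according as $-1$ acts by $1$ or by $-1$. The even ones are the representations of $W$. The odd ones correspond to the spin representations of the group $\widetilde W$ of \cite{DLOV}.

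For $(k,l,m)$ a cyclic permutation of $(1,2,3)$, put $J_k=-iL_{lm}$ and $Y_k=O_k-iO_{lm}$. By \eqref{eq:scas} and the identity $\underline r(r_le_m-r_me_l)=i(e_k-r_k\underline r)$,
\begin{equation}\label{eq:TY}
T:=\Gamma-\tfrac12=\tfrac12+Z+\sum_ke_kJ_k,\qquad Y_k=J_k+(\tfrac12+Z)e_k=\tfrac12\{e_k,T\}.
\end{equation}
The algebra $\SA$ is generated by $G$, $\Gamma$ and the $Y_k$.

\subsection{A presentation}
If $M$ is an odd representation of $G$, then $S\otimes M$ is even, so $Z$ acts on it. We write $\tr_S$ for the partial trace over $S$.

\begin{proposition}\label{prop:pres}
Let $\Lambda\in\CC$. A representation of $\SA$ on which $O_{123}=i\Lambda$ is the same as an odd representation $M$ of $G$ with a $G$-equivariant endomorphism $\Y$ of $S\otimes M$ such that
\begin{equation}\label{eq:pres}
\tr_S\Y=1-2\Lambda,\qquad \Y^2+2(\Lambda+Z)\Y=0 .
\end{equation}
The correspondence is given by $\Y=\frac12-\Lambda+\sum_k e_k\otimes Y_k$.
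\end{proposition}

\begin{proof}
We first check the relations in $\operatorname{End}(S)\otimes M_2(\A)$, marking the first factor with a prime. The element $\E=\frac12(1-\sum e_k'e_k)$ is twice the projection of $S\otimes S$ onto $\bigwedge^2S$. Hence $\E^2=2\E$ and $\E a\E=\tr(a)\E$ for $a\in M_2(\A)$. By \eqref{eq:TY},
\[
\Y=-T+\sum_k e_k'Y_k=-\{\E,T\}.
\]
For $\gamma=gw\in G$, the element $g'\gamma$ commutes with $\E$ and $T$, which is the equivariance of $\Y$.

The action of $Z$ in \eqref{eq:pres} is that of $\mathcal Z=\sum_r\kappa(r)\,i\underline r'\gamma_r$. It commutes with $T$, and $\mathcal Z\E=Z\E$ because $SU(2)$ acts trivially on $\bigwedge^2S$. Thus $\mathcal Z\Y=-(Z\E T+TZ\E)$. We have $\tr T=1+2Z$, and $T^2\in\A$ by \eqref{eq:cas}. Therefore
\[
\Y^2=(1+2Z)\E T+2T^2\E+2T\E T+T(1+2Z)\E=-(1+2T)\Y-2\mathcal Z\Y .
\]
This is \eqref{eq:pres} with $\Gamma$ in place of $\Lambda$.

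It remains to see that there are no further relations. Let $\mathcal B$ be the abstract algebra generated by $G$ (with $-1$ identified with the scalar), a central element $\Gamma$ and $Y_1,Y_2,Y_3$, subject to equivariance and to the quadratic relation. Since
\[
\Big(\sum_k e_k'Y_k\Big)^2=\sum_k Y_k^2+i\sum_k e_k'[Y_l,Y_m],
\]
that relation expresses $\sum Y_k^2$ and each $[Y_l,Y_m]$ by terms of degree at most one in the $Y_k$. So $\mathcal B$ is spanned by the monomials $\Gamma^aY_1^bY_2^cY_3^\varepsilon\gamma$, with $\varepsilon\in\{0,1\}$ and one lift $\gamma=gw$ of each $w\in W$.

Their images have leading terms $t^aJ_1^bJ_2^cJ_3^\varepsilon\,gw$ in $M_2(\CC[x,y]\rtimes W)$, where $t=\sum e_kJ_k$. The symbols $J_k$ are algebraically independent, and $1,t$ are linearly independent over $\CC[J]$. Hence $t$ and the $J_k$ generate $\CC[J,t]/(t^2-\sum J_k^2)$, and these leading terms are linearly independent. The surjection $\mathcal B\to\SA$ is thus an isomorphism.
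\end{proof}

The quadratic relation is a matrix form of \cite[Propositions~3.3 and~3.4]{DLOV}. What we add is that it suffices. For the even part of the undeformed algebra in dimensions four and five, a presentation is given in \cite{CDO}.

\subsection{Unitary structure}\label{ssec:unit}
Let $\kappa$ be real. As in \cite{DLOV}, a representation is \emph{unitary} if it has an inner product for which the $\widetilde\sigma_r$ are self-adjoint and $O_{ij}$, $O_{123}$ are skew-adjoint. In terms of Proposition~\ref{prop:pres}, this means that $\Lambda$ is real and that $\Y$ is self-adjoint for some $G$-invariant inner product on $M$.

\section{Finite-dimensional irreducible representations}\label{sec:rep}

We state the three theorems first, and prove them in Subsections~\ref{ssec:idea}--\ref{ssec:unitproof}.

Let $I=I_+\sqcup I_-$ be the set of irreducible representations of $G$, split into even and odd ones. A representation $\beta=\beta_+\oplus\beta_-$ of $G$ is identified with its vector of multiplicities in $\ZZ^I$. The \emph{McKay graph} has vertex set $I$, with as many edges between $\tau\in I_+$ and $\rho\in I_-$ as there are copies of $\tau$ in $S\otimes\rho$.

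If $-\mathrm{id}\notin W$, then $G$ embeds in $SU(2)$ and the graph is an affine Dynkin diagram \cite{McK}. Otherwise $G$ is the product of a subgroup of $SU(2)$ with $\ZZ_2$, and the graph is two copies of such a diagram:
\[
\begin{array}{c|cccccccc}
R&\emptyset&A_1&I_2(m)&\substack{A_1\oplus I_2(m)\\ m\text{ odd}}&\substack{A_1\oplus I_2(m)\\ m\text{ even}}&A_3&B_3&H_3\\[2pt]\hline
\rule{0pt}{14pt}\text{graph}&\widetilde A_1&\widetilde A_3&\widetilde D_{m+2}&\widetilde D_{2m+2}&2\widetilde D_{m+2}&\widetilde E_7&2\widetilde E_7&2\widetilde E_8
\end{array}
\]
Put $(\alpha,\beta)=2\alpha\cdot\beta-\alpha\cdot(S\otimes\beta)$. From now on, a \emph{root} is a nonzero $\beta\in\ZZ^I$, supported on one component, with $(\beta,\beta)\leq2$. Every root is positive or negative. It is \emph{real} if $(\beta,\beta)=2$. The other roots are the multiples of the vector $\delta=(\dim i)_i$ of a component. We write $\alpha\prec\beta$ when $\alpha$ and $\beta-\alpha$ are both positive roots.

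Given $\Lambda\in\CC$, define $\lambda\in\CC^I$ by
\[
\lambda_\tau=-2(\Lambda+z(\tau))\dim\tau\quad(\tau\in I_+),\qquad \lambda_\rho=(2\Lambda-1)\dim\rho\quad(\rho\in I_-).
\]
A positive root $\beta$ is \emph{admissible} if $\lambda\cdot\beta=0$ and $\lambda\cdot\alpha\neq0$ for all $\alpha\prec\beta$.

\begin{theorem}[Classification]\label{thm:class}
Let $W\subset\mathcal O(3)$, $\kappa$ and $\Lambda$ be arbitrary. The finite-dimensional irreducible representations of $\SA$ with $O_{123}=i\Lambda$ are in bijection with the admissible roots $\beta$ such that $\beta_-\neq0$. The representation $L_\Lambda(\beta)$ attached to $\beta$ restricts to $\beta_-$ on $G$.
\end{theorem}

To list these roots, let $S^n$ be the $n$-th symmetric power of $S$, with $S^{-1}=0$. For $N\geq1$ and $\tau\in I$ of the same parity as $N$, put
\[
\beta^\pm_{N,\tau}=\tau\otimes(S^{N-1}\oplus S^{N-1\mp1}),\qquad
\Lambda^\pm_{N,\tau}=\begin{cases}\pm N/2,&N\text{ odd},\\ \pm N/2-(-1)^{N/2}z(\tau),&N\text{ even}.\end{cases}
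\]
With the minus sign we also allow $N=0$, which gives $\beta^-_{0,\tau}=\tau$.

Next, let $C\subset G$ be the stabiliser of a line in $S$. It is abelian and acts on the line by a character $\chi$. For an even character $\psi$ of $C$ and $\ell\geq1$, put
\[
\beta_{\chi,\psi,\ell}=\Ind_C^G\,\psi\otimes(\chi^{-1}\oplus1\oplus\chi\oplus\dots\oplus\chi^{2\ell-2}).
\]

\begin{theorem}[The representations]\label{thm:list}
The pairs $(\Lambda,\beta)$ of Theorem~\ref{thm:class} are exactly the following.
\begin{description}
\item[Type I] $\beta=\beta^\pm_{N,\tau}$ with $N\geq1$ and $\Lambda=\Lambda^\pm_{N,\tau}$, provided that $\Lambda\neq\Lambda^\pm_{N',\tau'}$ whenever $N'<N$ and $\beta^\pm_{N',\tau'}\prec\beta$ (with the same sign). The dimension is $N\dim\tau$.
\item[Type II] $\beta=\beta_{\chi,\psi,\ell}$, where the line is an eigenline of $\underline r$ for some $r\in R_+$, the integer $\ell$ is odd, and $\ell=-2\psi(\gamma_r)\kappa(r)$. Here $\Lambda$ is any number other than the finitely many $\Lambda^+_{N,\tau}$ with $\beta^+_{N,\tau}\prec\beta$. The dimension is $\ell\,[G:C]$.
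\end{description}
Representations of type II exist if and only if $\kappa(r)\in\frac12+\ZZ$ for some $r$.
\end{theorem}

\begin{corollary}
Suppose that no $\kappa(r)$ lies in $\frac12+\ZZ$ and that no difference $z(\tau)-z(\tau')$ is a nonzero integer. Then there is one finite-dimensional irreducible representation for each triple $(N,\tau,\pm)$ with $N\geq1$, and there are no others.
\end{corollary}

Indeed, the hypothesis gives $2z(\tau)=z(\tau)-z(\tau\otimes\det)\notin\ZZ\setminus\{0\}$, so $\Lambda^\pm_{N,\tau}\neq\Lambda^\pm_{N',\tau'}$ for $N\neq N'$.

For real $\kappa$ and $\Lambda$, and $\tau\in I_+$, let $\epsilon_\tau=1$ if $\lambda_\tau\geq0$ and $\epsilon_\tau=-1$ otherwise. Put
\[
\omega(\alpha,\beta)=\sum_{\tau\in I_+}\epsilon_\tau\big(\alpha_\tau\,(S\otimes\beta)_\tau-\beta_\tau\,(S\otimes\alpha)_\tau\big).
\]

\begin{theorem}[Unitarity]\label{thm:unitary}
Let $\kappa$ be real. Then $L_\Lambda(\beta)$ is unitary if and only if $\Lambda$ is real and
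\begin{equation}\label{eq:ineq}
(\lambda\cdot\alpha)\,\omega(\alpha,\beta)>0\qquad\text{for all }\alpha\prec\beta .
\end{equation}
\end{theorem}

\begin{example}
Take $R=H_3$ and $\beta=\beta^+_{8,\det}$, so that $\Lambda=4+15\kappa$. The root $\beta$ is the sum of four consecutive vertices of $\widetilde E_8$, of dimensions $3,6,4,2$. On these, $\lambda$ takes the values
\[
-24(1+5\kappa),\qquad 6(7+30\kappa),\qquad -8(4+15\kappa),\qquad 2(7+30\kappa).
\]
The roots $\alpha\prec\beta$ are the proper initial and final segments of this path. Hence the eight-dimensional representation $L_\Lambda(\beta)$ exists exactly when $\kappa\notin\{-\frac15,-\frac7{30},-\frac3{10}\}$. For real $\kappa$, it is then unitary exactly when $\kappa>-\frac7{30}$ or $\kappa<-\frac3{10}$.
\end{example}

\begin{remark}\label{rem:compare}
For $W=\ZZ_2\times D_{2m}$, our list differs from \cite[Theorems~4.1 and~4.2]{DLOV} in two ways. Type II is absent there. Also, Case II there has the eigenvalues of our type I with $N$ even and $\dim\tau=2$, but half the dimension.

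The smallest instance can be checked by hand, in the notation of that paper. Let $m$ be odd, and take a two-dimensional representation on which $\widetilde\sigma_1\widetilde\sigma_m$ is a scalar. Equivariance forces $O_1$, $O_2$, $O_{23}$ and $O_{31}$ to vanish. With $O_{123}=i\Lambda$, the relations of \cite[Propositions~3.3 and~3.4]{DLOV} reduce to
\[
O_{12}=-2O_{123}O_3,\qquad(4\kappa_0^2-1)(4\Lambda^2-1)=0 .
\]
So every $\Lambda$ occurs when $\kappa_0=\pm\frac12$, and only $\Lambda=\pm\frac12$ occurs otherwise. Case II with $N=\ell=0$ would give $\Lambda=\pm(1\pm\kappa_0)$.
\end{remark}

\subsection{Idea of the proofs and proof of Theorem~\ref{thm:class}}\label{ssec:idea}
The idea is to factor $\Y$ through its image. The two factors then form a representation of the doubled McKay graph.

For $\theta\in\CC^I$, a module over the \emph{deformed preprojective algebra} $\Pi^\theta$ consists of spaces $V_i$, $i\in I$, and maps $a_e:V_\tau\to V_\rho$, $b_e:V_\rho\to V_\tau$ for each edge $e$ joining $\tau\in I_+$ to $\rho\in I_-$, such that
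\begin{equation}\label{eq:pi}
\sum_{e\ni\tau}b_ea_e=\theta_\tau,\qquad-\sum_{e\ni\rho}a_eb_e=\theta_\rho .
\end{equation}
Taking traces shows that the dimension vector of a finite-dimensional module is orthogonal to $\theta$. We use two known results.

\begin{theorem}\label{thm:cb}
\textup{(a) \cite[Theorem~1.2]{CB}} A positive real root $\beta$ is the dimension vector of a simple $\Pi^\theta$-module if and only if $\theta\cdot\beta=0$ and $\beta$ is not a sum of two or more positive roots orthogonal to $\theta$.

\textup{(b) \cite[Theorem~7.4]{CBH}} If $\theta\cdot\delta\neq0$ on each component, then the dimension vector of a finite-dimensional simple $\Pi^\theta$-module is a real root, and it determines the module.
\end{theorem}

\begin{lemma}\label{lem:two}
If a real root $\beta$ is a sum of two or more positive roots, then one of them satisfies $\alpha\prec\beta$.
\end{lemma}
\begin{proof}
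Since $(\beta,\beta)=2$, some summand has $(\alpha,\beta)\geq1$. Then $(\beta-\alpha,\beta-\alpha)\leq2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Put $V_+=\bigoplus V_\tau\otimes\tau$ and $M=\bigoplus V_\rho\otimes\rho$. Choose equivariant isometric embeddings $\iota_e:\tau\to S\otimes\rho$, one for each edge, with orthogonal images. Equivariant maps $\xi:V_+\to S\otimes M$ and $\eta:S\otimes M\to V_+$ can be written uniquely as
\[
\xi=\sum_e(\dim\tau)^{-1/2}a_e\otimes\iota_e,\qquad \eta=\sum_e(\dim\tau)^{-1/2}b_e\otimes\iota_e^* .
\]
By Schur's lemma, $\tr_S(\iota_e\iota_{e'}^*)=\delta_{ee'}\dim\tau/\dim\rho$. Hence the relations \eqref{eq:pi} for $\theta=\lambda$ say exactly that
\begin{equation}\label{eq:xieta}
\eta\xi=-2(\Lambda+Z),\qquad\tr_S(\xi\eta)=1-2\Lambda .
\end{equation}

A $\Pi^\lambda$-module therefore gives a solution $\Y=\xi\eta$ of \eqref{eq:pres}. Suppose that the module is simple and $M\neq0$. The pairs $(\ker\xi,0)$ and $(\im\eta,M)$ are submodules, so $\xi$ is injective and $\eta$ is surjective. Thus $V_+\cong\im\Y$, and the module is determined by $(M,\Y)$. An $\SA$-submodule $M'\subset M$ gives the submodule $(\eta(S\otimes M'),M')$, so $M$ is irreducible.

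Conversely, let $(M,\Y)$ be irreducible. Take $V_+=\im\Y$, with $\xi$ the inclusion and $\eta=\Y$. Then \eqref{eq:xieta} holds. The odd part of a submodule is $0$ or $M$. Since $\xi$ is injective and $\eta$ is surjective, the submodule is then zero or everything.

The irreducible representations thus correspond to the simple $\Pi^\lambda$-modules with nonzero odd part. Put $\partial\beta=\dim\beta_--\dim\beta_+$, so that
\begin{equation}\label{eq:lambda}
\lambda\cdot\beta=2\Lambda\,\partial\beta-\dim\beta_--2\tr(Z|\beta_+).
\end{equation}
The representation $\delta$ is induced from the kernel of $G\to SU(2)$, so its character vanishes at $-1$ and at $\pm\gamma_r$. Hence $\lambda\cdot\delta=-\dim\delta_-\neq0$. Theorem~\ref{thm:cb} and Lemma~\ref{lem:two} finish the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:list}}
We go through the positive roots according to the value of $\partial\beta$. Their description is the classical one for affine quivers \cite{CBL}, written in terms of characters of $G$.

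\subsubsection{Roots with $\partial\beta\neq0$}
Let $c_\pm$ be the product of the simple reflections at the vertices of $I_\pm$. It replaces $\beta_\pm$ by $S\otimes\beta_\mp-\beta_\pm$. The only positive roots that it makes negative are the simple roots in $I_\pm$.

Apply to $\beta$ the one of $c_\pm$ that acts on its part of larger dimension. This changes the sign of $\partial\beta$ and lowers the total dimension. Repeating, we reach a simple root $\tau$ after some number $n$ of steps. Since $S\otimes S^k=S^{k+1}\oplus S^{k-1}$, reversing the steps gives $\beta=\tau\otimes(S^n\oplus S^{n-1})$. So the positive roots with $\pm\partial\beta>0$ are the $\beta^\pm_{N,\tau}$.

The trace of $\gamma_r$ on $S^k$ is $\cos(k\pi/2)$. By \eqref{eq:lambda}, the equation $\lambda\cdot\beta^\pm_{N,\tau}=0$ is therefore equivalent to $\Lambda=\Lambda^\pm_{N,\tau}$.

Suppose that $\beta^\pm_{N,\tau}=\alpha+\alpha'$ with positive roots $\alpha,\alpha'$. The $n$ steps turn the sum into a simple root, so one of them makes $\alpha$ or $\alpha'$ negative. That summand is then $\beta^\pm_{N',\tau'}$ with $N'<N$. It suffices to test admissibility on such summands, which gives type I.

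\subsubsection{Roots with $\partial\beta=0$}
Orient all edges from $I_+$ to $I_-$. The positive roots are the dimension vectors of the indecomposable representations of this quiver \cite{CBL}. Such a representation is a $G$-equivariant pencil of maps $\phi_v:V_+\to V_-$, $v\in S$.

Forget $G$ for a moment. The pencil has a canonical split filtration whose factors are its preinjective, regular and preprojective parts. This filtration is $G$-stable, and by averaging it splits equivariantly. So an indecomposable representation has only one of the three parts, and it is regular when $\partial\beta=0$.

A regular pencil is the direct sum of its parts at the lines $\CC u\subset S$ for which $\phi_u$ is singular, and $G$ permutes these parts. Our pencil is thus induced from the stabiliser $C$ of one line $\CC u$. On the part at that line, $\phi_v$ is invertible for $0\neq v\perp u$, and $\phi_v^{-1}\phi_u$ is nilpotent of weight $\chi^2$. The pencil is indecomposable exactly when this operator has a single Jordan block. Hence the positive roots with $\partial\beta=0$ are the $\beta_{\chi,\psi,\ell}$.

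We have $\gamma_r\in C$ exactly when the line is an eigenline of $\underline r$. This holds for at most one $r\in R_+$, and then $\chi(\gamma_r)^2=-1$. So $\tr(Z|\beta_+)=[G:C]\,\kappa(r)\psi(\gamma_r)$ if there is such an $r$ and $\ell$ is odd, and this trace is zero otherwise. Since $\dim\beta_-=\ell[G:C]$, equation \eqref{eq:lambda} shows that $\lambda\cdot\beta=0$ is the condition on $\ell$ stated in type II. Both values $\pm1$ of $\psi(\gamma_r)$ occur, so it can be met if and only if $\kappa(r)\in\frac12+\ZZ$.

Finally, suppose that $\lambda\cdot\beta=\lambda\cdot\alpha=0$ with $\alpha\prec\beta$. The roots $\alpha$, $\beta$ and $\beta-\alpha$ are real because $\lambda\cdot\delta\neq0$, so $(\alpha,\beta)=1$. Assume $\partial\alpha=0$. There are no homomorphisms or extensions between regular pencils at different lines, so $\alpha$ and $\beta$ belong to the same orbit of lines. They then have the same $\ell=2|\kappa(r)|$ and the same dimension, which is absurd. So $\partial\alpha\neq0$, and one of $\alpha$, $\beta-\alpha$ is some $\beta^+_{N,\tau}$. This gives type II.\qed

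\subsection{Proof of Theorem~\ref{thm:unitary}}\label{ssec:unitproof}
Let $\Lambda$ be real. Orient the edges at $\tau\in I_+$ towards $\tau$ if $\epsilon_\tau=1$, and away from $\tau$ otherwise. The resulting quiver $Q$ has no oriented cycle. Its Euler form satisfies $\omega(\alpha,\beta)=\langle\alpha,\beta\rangle-\langle\beta,\alpha\rangle$.

Let $X=(x_e)$ be a representation of $Q$ of dimension $\beta$, and let $\theta$ be real with $\theta\cdot\beta=0$. Then $X$ is \emph{$\theta$-stable} if $\theta\cdot\dim X'>0$ for all proper nonzero subrepresentations $X'$. When $X$ is on inner product spaces, we consider the equations
\begin{equation}\label{eq:moment}
\sum_{e\to i}x_ex_e^*-\sum_{i\to e}x_e^*x_e=\theta_i\qquad(i\in I),
\end{equation}
where the sums run over the arrows into and out of $i$. Their solutions are the same as $\Pi^\theta$-modules with $b_e=\epsilon_\tau a_e^*$: take $x_e=b_e$ if $\epsilon_\tau=1$, and $x_e=a_e$ otherwise. King \cite[Proposition~6.5]{Ki} shows that, for rational $\theta$, a $\theta$-stable $X$ has inner products satisfying \eqref{eq:moment}. These equations are studied in connection with unitarity in \cite{KR,WY}.

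\subsubsection{Unitarity is equivalent to solving \eqref{eq:moment} for $\theta=\lambda$}
A solution of dimension $\beta$ is a $\Pi^\lambda$-module. It is simple because $\beta$ is admissible, so it is the module of $L_\Lambda(\beta)$. On it, $\Y=\xi\eta$ is self-adjoint.

Conversely, let $\Y$ be self-adjoint. On the $\tau$-isotypic part of $S\otimes M$ we have $\Y^2=c\Y$, with $c=\lambda_\tau/\dim\tau$. If $c=0$, then $\Y$ vanishes there and $V_\tau=0$. Otherwise, give the $\tau$-isotypic part of $V_+=\im\Y$ the restricted inner product divided by $|c|$. Then $\eta=\epsilon_\tau\xi^*$ on that part, which is \eqref{eq:moment}.

\subsubsection{Solvability is equivalent to the existence of a $\lambda$-stable $X$}
Let $X$ solve \eqref{eq:moment} for $\lambda$, and let $p$ be the orthogonal projection onto a subrepresentation $X'$. Then
\[
\lambda\cdot\dim X'=\sum_e\|p\,x_e(1-p)\|^2 .
\]
This vanishes only if $X'$ is a $\Pi^\lambda$-submodule. By simplicity, $X$ is $\lambda$-stable.

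Conversely, let $X$ be $\lambda$-stable. The $\theta$ for which $X$ is stable form an open convex cone $\mathcal C$ in $\beta^\perp$. Choose rational points of $\mathcal C$ tending to $\lambda$, and solutions of \eqref{eq:moment} for them. Pick numbers $t_i$ that increase strictly along the arrows. Then
\[
\sum_i t_i\theta_i\beta_i=\sum_{e:i\to j}(t_j-t_i)\|x_e\|^2,
\]
so the solutions are bounded. A limit point is a solution for $\lambda$.

\subsubsection{Stability is equivalent to \eqref{eq:ineq}}
We use an observation of Schofield \cite{Sc}: if $X$ has dimension $\beta$ and $\operatorname{End}X=\CC$, then $X$ is stable for $\theta_0=\omega(-,\beta)$. Indeed, $\Ext^1(X,X)=0$ because $\beta$ is real. For a proper nonzero $X'\subset X$ it follows that $\Ext^1(X',X)=0$, while $\Hom(X',X)\neq0$ and $\Hom(X,X')=0$. So $\theta_0\cdot\dim X'>0$.

Let $X$ be $\lambda$-stable. Then $\operatorname{End}X=\CC$, so $\mathcal C$ contains both $\lambda$ and $\theta_0$. Suppose that \eqref{eq:ineq} fails for some $\alpha\prec\beta$. Then $\theta\cdot\alpha$ vanishes somewhere on $\mathcal C$, hence at a rational point $\theta\in\mathcal C$. King's theorem turns $X$ into a $\Pi^\theta$-module, which is simple because its submodules have dimension orthogonal to $\theta$. This contradicts Theorem~\ref{thm:cb}(a).

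Now assume \eqref{eq:ineq}. Either $\delta\prec\beta$, and then $2\langle\delta,\beta\rangle=\omega(\delta,\beta)\neq0$, or else $\beta\leq\delta$. In both cases the indecomposable representation $X$ of dimension $\beta$ has $\operatorname{End}X=\CC$ \cite[\S\S7--9]{CBL}, so it is $\theta_0$-stable.

Suppose that $X$ is not $\lambda$-stable, and let $\theta$ be the first point of the segment from $\theta_0$ to $\lambda$ at which stability fails. There $X$ is semistable, so it has a filtration with at least two $\theta$-stable factors. Their dimension vectors are positive roots orthogonal to $\theta$. Lemma~\ref{lem:two} gives $\alpha\prec\beta$ with $\theta\cdot\alpha=0$. But $\theta_0\cdot\alpha$ and $\lambda\cdot\alpha$ are nonzero and of the same sign, a contradiction.\qed

\section{The monogenic representations}\label{sec:mono}

In this section $d\geq4$. We show that the monogenics then account for all irreducible representations, under a condition on $\kappa$.

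Call $\kappa$ \emph{regular} for $W$ if the category $\mathcal O$ of $\A$ is semisimple. The standard modules are then irreducible, and $\kappa$ is regular for every parabolic subgroup \cite[\S3.8]{BE}. Let $\Sp$ be an irreducible $Cl(d)$-module; there is one if $d$ is even and there are two if $d$ is odd. The harmonics and monogenics of degree $n$ are
\[
\Ha_n(\tau)=\ker\Delta\cap\Po(\tau)_n,\qquad \Mo_n(\tau,\Sp)=\ker\uD\cap(\Sp\otimes\Po(\tau)_n).
\]

\begin{theorem}\label{thm:high}
Let $d\geq4$ and let $W\subset\mathcal O(d)$ be any finite reflection group.
\begin{enumerate}
\item Suppose that $\kappa$ is regular for the stabiliser of every nonzero vector. Then every finite-dimensional irreducible representation of $\SA$ is a subquotient of some $\Sp\otimes\Po(\tau)$.
\item Suppose that $\kappa$ is regular for $W$, and that $d+z(\tau)+z(\tau')$ is never an integer $\leq2$. Then the $\Mo_n(\tau,\Sp)$, $n\geq0$, are irreducible and pairwise non-isomorphic, and every finite-dimensional irreducible representation of $\SA$ is one of them.
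\end{enumerate}
\end{theorem}

The hypotheses of (2) hold when no $z(\tau)-z(\tau')$ is a nonzero integer, since such a $\kappa$ is regular \cite{GGOR}. In particular they hold when $\sum_{r\in R_+}|\kappa(r)|<\frac12$. The theorem is false for $d=3$: at $\kappa=0$, type I with $N$ odd gives representations of integer spin.

\subsection{Preliminary results}
Let $\fA\subset\A$ be the centraliser of $\mathfrak{sl}_2$. It is generated by $W$ and the $L_{ij}$ \cite[Theorem~1]{CD}. Put $\fR=Cl(d)\otimes\fA$, which contains $\SA$. With graded commutators, the map
\begin{equation}\label{eq:P}
P(a)=a-\tfrac12[\uD,[\ux,a]]
\end{equation}
sends $\fR$ into $\SA$ \cite{Os}. It is right $\SA$-linear and is the identity on $\SA$.

\begin{lemma}\label{lem:reduce}
Every finite-dimensional irreducible $\SA$-module $U$ is a subquotient of $\Sp\otimes M$ for some $\Sp$ and some finite-dimensional irreducible $\fA$-module $M$.
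\end{lemma}
\begin{proof}
We have $L_{ij}-O_{ij}\in Cl(d)\otimes\CC W$ and $\sigma_r=\underline r\,\widetilde\sigma_r$. Induction on the degree gives $\fR=Cl(d)\,\SA$. So $\fR\otimes_{\SA}U$ is finite-dimensional. It contains $U$, because $P$ splits the inclusion $\SA\subset\fR$. Its composition factors over $\fR$ have the form $\Sp\otimes M$.
\end{proof}

Let $\fB\subset\A$ be the centraliser of $q$, that is, the span of the highest weight vectors for the locally finite adjoint action of $\mathfrak{sl}_2$. By classical invariant theory, the highest weight vectors of $\CC[x,y]$ are generated by the $x_i$ and the $x_iy_j-x_jy_i$. Hence $\fB=\bigoplus_n\fB_n$ with $\fB_n=\CC[x]_n\,\fA$.

Let $f\in\CC[x]^W$ be homogeneous and nonconstant, and denote localisation at $f$ by a subscript. By \eqref{eq:sl2} and Euler's identity, the element $\partial=(2f\deg f)^{-1}\sum_i(\partial f/\partial x_i)\D_i$ satisfies $[\partial,q]=1$. Since $\ad q$ is locally nilpotent, induction on the order of nilpotence gives, as in Kashiwara's lemma,
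\begin{equation}\label{eq:kash}
\A_f=\bigoplus_{k\geq0}\partial^k\,\fB_f .
\end{equation}

\begin{lemma}\label{lem:free}
Let $\kappa$ be regular for the stabiliser $W_p$ of $p\in\CC^d$, and let $\mathfrak m\subset\CC[x]$ be the ideal of the orbit $Wp$. If $V$ is an $\A$-module with $\dim V/\mathfrak mV<\infty$, then the completion of $V$ at $p$ is free over $\CC[[x-p]]$.
\end{lemma}
\begin{proof}
The $\mathfrak m$-adic completion of $V$ is a module over the completion of $\A$, and is finitely generated over that of $\CC[x]$. By \cite[Theorems~2.3 and~3.2]{BE}, its component at $p$ is the completion at the origin of an object of category $\mathcal O$ for $(W_p,\CC^d)$. That object is a sum of standard modules, and these are free over the polynomial ring.
\end{proof}

For an $\A$-module $L$, put $K(L)=\Hom_{\A}(\A_q/\A,L)$. It is an $\A$-module through the right action on $\A_q/\A$. Setting $\ell_j=\phi(q^{-j})$ identifies its elements $\phi$ with the sequences $(\ell_j)_{j\geq1}$ in $L$ such that
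\[
q\ell_1=0,\qquad q\ell_{j+1}=\ell_j .
\]
Polynomials act termwise, and $h$ acts by $\ell_j\mapsto(h+2j)\ell_j$. If $q$ is surjective on $L$, then $\phi\mapsto\ell_1$ induces an isomorphism of $\CC[x]$-modules
\begin{equation}\label{eq:K}
K(L)/qK(L)\cong\ker(q|L).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:high}(1)}
By Lemma~\ref{lem:reduce}, it suffices to show that a finite-dimensional irreducible $\fA$-module $M$ is a subquotient of some $\Po(\tau)$. We embed $M$ in an $\A$-module supported on the cone $q=0$, and then use $K$ to produce a lowest weight vector.

\subsubsection{A simple $\A$-module containing $M$}
The space $E=\fB\otimes_{\fA}M$ is a graded $\CC[x]$-module generated by $M$. As a right $\fA$-module, $\A\cong\bigoplus_n\CC^{n+1}\otimes\fB_n$. So if $\dim E<\infty$, then $\A\otimes_{\fA}M$ is a finite-dimensional $\A$-module containing $M$. Its composition factors are quotients of standard modules, and we are done. Assume $\dim E=\infty$.

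We claim that $\dim E/qE=\infty$. Otherwise the support of $E$ is a nonempty finite union of lines not contained in the cone. By \eqref{eq:kash} for $f=q$, we have $\A_q=\bigoplus_k h^k\fB_q$. Letting $h$ act by the degree therefore makes $E_q$ an $\A$-module. This contradicts Lemma~\ref{lem:free} at a nonzero point of the support.

Hence $(E/qE)_f\neq0$ for some $f$, and \eqref{eq:kash} shows that $\A\otimes_{\fB}E/qE\neq0$. Let $L$ be a simple quotient of this module. It contains $M$, and $qM=0$. The Casimir element \eqref{eq:cas} is central in $\fA$, so $(h+1)^2$ is a scalar on $M$. Replacing $M$ by $(h-\mu')M$ for a suitable $\mu'$ if necessary, we may assume that $h$ acts on $M$ by a scalar $\mu$. Then $L$ is graded by the eigenvalues of $h$, which lie in $\mu+\ZZ$.

Call a vector \emph{torsion} if it is killed by a power of the ideal $(x_1,\dots,x_d)$. The torsion vectors form a submodule of $L$. If all vectors are torsion, twist $L$ by the automorphism $x_i\mapsto\D_i$, $\D_i\mapsto-x_i$, which fixes $\fA$ pointwise. The result is a quotient of a standard module, and we are done. So assume that $L$ has no torsion.

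\subsubsection{A vector bundle on the quadric}
Put $F=\fB M=\CC[x]M\subset L$. It is a finitely generated graded $\CC[x]$-module killed by $q$. By \eqref{eq:kash}, $L_f=\sum_k\partial^kF_f$, and $q\,\partial^km=-k\,\partial^{k-1}m$ for $m\in F_f$. So the sequence
\begin{equation}\label{eq:ses}
0\longrightarrow F_f\longrightarrow L_f\overset{q}{\longrightarrow}L_f\longrightarrow0
\end{equation}
is exact. Let $p$ be a point with $q(p)=0$ and $f(p)\neq0$. By \eqref{eq:K}, $K(L_f)/qK(L_f)\cong F_f$. Lemma~\ref{lem:free} applies to $K(L_f)$, and shows that the completion of $F$ at $p$ is free over $\CC[[x-p]]/(q)$.

The open sets $f\neq0$ cover $\CC^d\setminus\{0\}$. Hence $F$ defines a vector bundle $\mathcal F$ on the smooth quadric $\mathcal Q\subset\mathbb P^{d-1}$. Since $\dim\mathcal Q=d-2\geq2$, Serre duality and Serre vanishing give
\begin{equation}\label{eq:serre}
H^0(\mathcal Q,\mathcal F(k))=0\ \text{ for }k\ll0,\qquad H^1(\mathcal Q,\mathcal F(k))=0\ \text{ for }|k|\gg0 .
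\end{equation}
The vanishing of $H^1$ for $k\ll0$ is the step that needs $d\geq4$.

\subsubsection{A lowest weight vector}
Let $L'$ be the space of sections of $L$ over $\CC^d\setminus\{0\}$. Computing it from the $L_f$ shows that it is an $\A$-module, graded by $h$, on which $q$ is locally nilpotent. It contains $L$, it has no torsion, and $L'/L$ is torsion. So every nonzero submodule of $L'$ contains $L$. The long exact sequence of \eqref{eq:ses} gives
\[
\ker(q|L')=\bigoplus_kH^0(\mathcal Q,\mathcal F(k)),\qquad L'/qL'\subset\bigoplus_kH^1(\mathcal Q,\mathcal F(k)).
\]
By \eqref{eq:serre}, the eigenvalues of $h$ on $\ker(q|L')$ are bounded below in $\mu+\ZZ$, and $L'/qL'$ is finite-dimensional.

Write $L'=U+qL'$ with $\dim U<\infty$, and choose $n$ with $q^nU=0$. Then $q^nL'=q^{n+1}L'$. This subspace has finite codimension in $L'$, which is infinite-dimensional, so it is nonzero. It therefore contains a sequence of $h$-eigenvectors $\ell_j$ with $\ell_1\neq0$, $q\ell_1=0$ and $q\ell_{j+1}=\ell_j$. This sequence is an eigenvector of $h$ in $K(L')$.

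If an eigenvector in $K(L')$ has eigenvalue $\nu$, then its first nonzero term $\ell_j$ lies in $\ker q$ and has eigenvalue $\nu-2j$. So the eigenvalues of $h$ on $K(L')$ are bounded below. The lowest eigenspace is $W$-stable and killed by the $\D_i$, which gives a nonzero homomorphism $\Po(\tau)\to K(L')$ for some $\tau$. By adjunction we obtain a nonzero homomorphism
\[
\Po(\tau)_q/\Po(\tau)\longrightarrow L'.
\]
Its image contains $L$, hence $M$. Since $q$ commutes with $\fA$, the source is an increasing union of $\fA$-modules isomorphic to $\Po(\tau)/q^j\Po(\tau)$. As $M$ is finite-dimensional, it is a subquotient of one of them.\qed

\subsection{Proof of Theorem~\ref{thm:high}(2)}
The \emph{weight} of $\Ha_n(\tau)$ and of $\Mo_n(\tau,\Sp)$ is $\nu=n+d/2+z(\tau)$. By hypothesis, $2\nu$ is not an integer $\leq2$. Moreover $\nu=2$ only if $n=0$, and no two weights have sum $1$.

For $m$ harmonic of weight $\nu$ and $k\geq1$, we have $\Delta q^km=4k(\nu+k-1)q^{k-1}m$, with a nonzero coefficient. This gives the Fischer decomposition $\Po(\tau)=\bigoplus q^k\Ha_n(\tau)$. In the same way,
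\[
\Sp\otimes\Ha_n(\tau)=\Mo_n(\tau,\Sp)\oplus\ux\,\Mo_{n-1}(\tau,\Sp),
\]
and the projection onto the first summand is $\pi=1-\ux\,\uD/(2\nu-2)$. The second summand is isomorphic to $\Mo_{n-1}(\tau,\Sp')$, where $\Sp'$ is the twist of $\Sp$ by $e_i\mapsto-e_i$. By part (1), it remains to prove that the monogenics are irreducible and pairwise non-isomorphic.

\subsubsection{Harmonics}
Let $\Po=\bigoplus_\tau\Po(\tau)$, and let $\Ha^\nu$ be the sum of its subspaces $\Ha_n(\tau)$ of weight $\nu$. We claim that every $\fA$-submodule $U\subset\Ha^\nu$ is a sum of some of these subspaces, and argue by induction on the largest $n$ that occurs. If only $n=0$ occurs, the claim follows from $\CC W\subset\fA$.

Otherwise $\nu\neq2$. Put $a=\D_ix_j+x_i\D_j$, which lies in $x_i\D_j+x_j\D_i+\CC W$. By \eqref{eq:sl2}, the element
\[
b=ah-x_ix_j\Delta-\D_i\D_jq
\]
commutes with $q$ and $h$, so $b\in\fA$. For $m\in\Ha^\nu$ we have $bm\equiv(\nu-2)am$ modulo $q\Po$. As $L_{ij}\in\fA$ too, it follows that $x_i\D_jU\subset U+q\Po$.

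The space $\sum_j\D_jU\subset\Ha^{\nu-1}$ is $\fA$-stable. By induction, it is the sum of the $\Ha_{n-1}(\tau)$ for $\tau$ in some set $\Sigma$. For these $\tau$ we have
\[
\Po(\tau)_n=\sum_ix_i\Ha_{n-1}(\tau)+q\Po(\tau)_{n-2}\subset U+q\Po,
\]
so $\Ha_n(\tau)\subset U$. The part of $U$ in the remaining summands is killed by all the $\D_j$. The standard modules are irreducible, so this part lies in degree $0$. Being $W$-stable, it is a sum of spaces $\Ha_0(\tau)$. This proves the claim.

\subsubsection{Monogenics}
Let $m$ be monogenic of weight $\nu$, and put $s=\nu-\frac12$. Then $\Gamma m=sm$ and $\Gamma\ux m=-s\,\ux m$. For homogeneous $a\in\fR$, of parity sign $\varepsilon$, equation \eqref{eq:P} gives
\[
P(a)m=am-\tfrac12\uD\,\ux\,am+\tfrac\varepsilon2\uD a\ux m,\qquad
P(a\Gamma)m=s\big(am-\tfrac12\uD\,\ux\,am-\tfrac\varepsilon2\uD a\ux m\big).
\]
Therefore
\[
\big(P(a\Gamma)+sP(a)\big)m=s(2-\uD\,\ux)am=-s(2\nu-2)\,\pi am,
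\]
and the scalar $s(2\nu-2)$ is nonzero.

Let $U$ be an $\SA$-submodule of the direct sum of all the $\Mo_n(\tau,\Sp)$ of weight $\nu$. The last equation shows that $U=\pi\fR U$. By the claim on harmonics, the $\Sp\otimes\Ha_n(\tau)$ of weight $\nu$ are irreducible and pairwise non-isomorphic over $\fR$. So $\fR U$ is a sum of some of them, and $U$ is a sum of some of the $\Mo_n(\tau,\Sp)$. These are nonzero, and hence irreducible and pairwise non-isomorphic.

Finally, $\Gamma^2\in\SA$ acts by $(\nu-\frac12)^2$. This separates different weights, because no two weights have sum $1$.\qed

\section{Concluding remarks}

In dimension three, both the classification and the unitarity problem are now settled for all groups and all parameters. The link with deformed preprojective algebras is special to this dimension, since it rests on $SU(2)$ being the spin group.

For $d\geq4$, two questions remain. We have not determined which monogenic representations are unitary. We have also not treated the parameters that are singular for the stabiliser of a nonzero vector. For those, the sheaf $\mathcal F$ need not be locally free, and type II in Theorem~\ref{thm:list} suggests that continuous families of representations can appear.

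\begin{thebibliography}{99}\small
\bibitem{BE} R. Bezrukavnikov and P. Etingof, Parabolic induction and restriction functors for rational Cherednik algebras, \emph{Selecta Math.} 14 (2009); arXiv:0803.3639.
\bibitem{CDO} K. Calvert, M. De Martino and R. Oste, On angular momentum algebras and their relations, arXiv:2508.18454.
\bibitem{CD} D. Ciubotaru and M. De Martino, The Dunkl--Cherednik deformation of a Howe duality, arXiv:1812.00502.
\bibitem{CBL} W. Crawley-Boevey, \emph{Lectures on representations of quivers}, Oxford, 1992.
\bibitem{CB} W. Crawley-Boevey, Geometry of the moment map for representations of quivers, \emph{Compositio Math.} 126 (2001).
\bibitem{CBH} W. Crawley-Boevey and M. P. Holland, Noncommutative deformations of Kleinian singularities, \emph{Duke Math. J.} 92 (1998).
\bibitem{DGV} H. De Bie, V. X. Genest and L. Vinet, A Dirac--Dunkl equation on $S^2$ and the Bannai--Ito algebra, \emph{Comm. Math. Phys.} 344 (2016).
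\bibitem{DLOV} H. De Bie, A. Langlois-R\'emillard, R. Oste and J. Van der Jeugt, Finite-dimensional representations of the symmetry algebra of the dihedral Dunkl--Dirac operator, \emph{J. Algebra} 591 (2022); arXiv:2010.03381.
\bibitem{DOV1} H. De Bie, R. Oste and J. Van der Jeugt, On the algebra of symmetries of Laplace and Dirac operators, \emph{Lett. Math. Phys.} 108 (2018).
\bibitem{DOV2} H. De Bie, R. Oste and J. Van der Jeugt, The total angular momentum algebra related to the $S_3$ Dunkl Dirac equation, arXiv:1705.08751.
\bibitem{DLO} M. De Martino, A. Langlois-R\'emillard and R. Oste, The double dihedral Dunkl total angular momentum algebra, arXiv:2308.16366.
\bibitem{EG} P. Etingof and V. Ginzburg, Symplectic reflection algebras, Calogero--Moser space, and deformed Harish-Chandra homomorphism, \emph{Invent. Math.} 147 (2002).
\bibitem{FH} M. Feigin and T. Hakobyan, On Dunkl angular momenta algebra, \emph{J. High Energy Phys.} (2015), no.~11.
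\bibitem{GGOR} V. Ginzburg, N. Guay, E. Opdam and R. Rouquier, On the category $\mathcal O$ for rational Cherednik algebras, \emph{Invent. Math.} 154 (2003).
\bibitem{SGA} A. Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland, 1968.
\bibitem{Hu} H.-W. Huang, Finite-dimensional irreducible modules of the Bannai--Ito algebra at characteristic zero, arXiv:1910.11447.
\bibitem{Ki} A. D. King, Moduli of representations of finite-dimensional algebras, \emph{Quart. J. Math.} 45 (1994).
\bibitem{KR} S. A. Kruglyak and A. V. Roiter, Locally-scalar representations of graphs in the category of Hilbert spaces, arXiv:math/0307163.
\bibitem{McK} J. McKay, Graphs, singularities, and finite groups, \emph{Proc. Sympos. Pure Math.} 37 (1980).
\bibitem{Os} R. Oste, Supercentralizers for deformations of the Pin osp dual pair, preprint, 2021.
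\bibitem{Sc} A. Schofield, General representations of quivers, \emph{Proc. London Math. Soc.} 65 (1992).
\bibitem{WY} T. Weist and K. Yusenko, Unitarizable representations of quivers, arXiv:1012.5777.
\end{thebibliography}

\end{document}
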